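\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\NN}{\N^{\N}}
\newcommand{\roth}{[\N]^{\infty}}
\newcommand{\cFin}{\mathrm{cF}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\x}{\times}
\newcommand{\sub}{\subseteq}
\newcommand{\les}{\le^*}
\newcommand{\sset}[2]{\{\,#1 : #2\,\}}
\newcommand{\Lind}{\text{Lindel\"of}}
\newcommand{\Men}{\text{Menger}}
\newcommand{\Hur}{\text{Hurewicz}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Productively Menger spaces: a direct approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{54D20, 03E17}

\begin{document}

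\begin{abstract}
Szewczak and Tsaban proved that, if $\fd=\aleph_1$, then productively
Lindel\"of spaces are productively Menger, and productively Menger spaces are
productively Hurewicz. We give a short, elementary proof that treats both
implications, and their versions for all semifilters, at once.
We also show, without forcing, that the Continuum Hypothesis refutes both
converses.
\end{abstract}

\maketitle

\section{Introduction}

Write $\roth$ for the family of infinite subsets of $\N=\{1,2,\dotsc\}$.
The phrase \emph{almost all} allows finitely many exceptions.
A nonempty family $S\sub\roth$ is a \emph{semifilter} if it contains every
subset of $\N$ that contains almost all elements of some member of $S$.
The largest semifilter is $\roth$, and the smallest is the family $\cFin$ of
cofinite sets.

Our spaces are arbitrary topological spaces.
Given a semifilter $S$, call a space $Y$ \emph{$S$-Menger} if, from any open
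covers $\cU_1,\cU_2,\dotsc$ of $Y$, one can select finite families
$\cF_n\sub\cU_n$ so that, for each point $y\in Y$, the set
$\sset{n}{y\in\bigcup\cF_n}$ belongs to $S$.
The semifilter $\cFin$ gives the \emph{Hurewicz} property, and the semifilter
$\roth$ gives the \emph{Menger} property. For the latter it is enough to require
that the selected sets cover $Y$, since a sequence of covers splits into
infinitely many subsequences.
All $S$-Menger spaces are Menger, and all Menger spaces are Lindel\"of.
We need one standard fact about products.

\begin{fact}\label{fct:sigma}
The product of an $S$-Menger space $Y$ and a $\sigma$-compact space $C$ is
$S$-Menger.
\end{fact}

\begin{proof}
Present $C$ as an increasing union of compact sets $C_n$, and let
$\cU_1,\cU_2,\dotsc$ be open covers of $Y\x C$. For each $n$, by the tube lemma,
the open sets $V\sub Y$ such that finitely many members of $\cU_n$ cover
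$V\x C_n$ form a cover of $Y$. Apply the $S$-Menger property to these covers.
\end{proof}

For functions $f,g\in\NN$, the notation $f\le_S g$ means that
$\sset{n}{f(n)\le g(n)}\in S$, and $\les$ stands for $\le_{\cFin}$.
Note that $f\le_S g\les h$ implies $f\le_S h$.
A subset of $\NN$ is \emph{unbounded} if it has no $\les$-upper bound, and
\emph{dominating} if it is $\les$-cofinal. The least cardinality of a dominating
set is denoted by $\fd$.
A \emph{chain} is a set $\sset{b_\alpha}{\alpha<\omega_1}\sub\NN$ with
$b_\alpha\les b_\beta$ whenever $\alpha<\beta$.
As countable sets are bounded, the hypothesis $\fd=\aleph_1$ provides a
dominating chain. This hypothesis follows from the Continuum Hypothesis.

For properties $\mathbf P$ and $\mathbf Q$, the class
$(\mathbf P,\mathbf Q)^\x$ consists of the spaces whose product with every space
satisfying $\mathbf P$ satisfies $\mathbf Q$. The members of the class
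$\mathbf P^\x:=(\mathbf P,\mathbf P)^\x$ are called
\emph{productively $\mathbf P$}.

Assuming that $\fd=\aleph_1$, Aurichi and Tall~\cite[Theorem~23]{AT} showed that
productively Lindel\"of spaces are Hurewicz.
Implications among the productive properties were then established for
hereditarily Lindel\"of spaces, by Miller, Tsaban, and
Zdomskyy~\cite[Theorem~8.2]{MTZ} and by Szewczak and
Tsaban~\cite[Theorem~4.8]{STreal}. Our subject is the theorem for general spaces.

\begin{thm}[{Szewczak--Tsaban~\cite[Theorem~3.13]{ST}}]\label{thm:main}
If $\fd=\aleph_1$, then
\[
\Lind^\x\sub(\Men,\Lind)^\x=\Men^\x\sub\Hur^\x.
\]
\end{thm}

We retain two ideas of the original proof. The first is to test a product
$X\x Y$ against a third factor $M$, chosen so that $Y\x M$ is Menger and
$X\x Y\x M$ is not Lindel\"of. The second, going back to Michael~\cite{Michael},
is to obtain $M$ by isolating points.

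Most of the work in~\cite{ST} goes into showing that $Y\x M$ is Menger.
This takes two product theorems, one for Menger and one for Hurewicz spaces $Y$.
Each is proved first for countable covers, and then completed by a separate
proof of the Lindel\"of property. The tools are the theory of scales
from~\cite{STreal}, compactifications of $M$, and the projection method of Tsaban
and Zdomskyy~\cite{TZ}. The recent ultrafilter version, due to
K{\l}ad\'z-Duda, Szewczak, and Zdomskyy~\cite[Section~6]{KSZ}, also rests on a
product theorem from~\cite{ST}.

We replace all of this by Lemma~\ref{lem:pad}. We pad the given covers of
$Y\x M$ to covers of $Y\x K$, for one fixed compact metrizable space $K$, and
select from the padded covers. It makes no difference whether the covers are
countable, or which semifilter is considered. The set-valued maps of the
original proof are not needed either.
Section~\ref{sec:main} contains the complete proof of Theorem~\ref{thm:main}.
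Section~\ref{sec:strict} shows that its inclusions are strict under the
Continuum Hypothesis.

\section{Arbitrary semifilters}\label{sec:main}

\begin{thm}\label{thm:S}
If $\fd=\aleph_1$, then for every semifilter $S$,
\[
(\Men,\Lind)^\x\sub(S\text{-Menger})^\x.
\]
\end{thm}

Let $\N\cup\{\infty\}$ be the one-point compactification of $\N$, and define
\[
K:=(\N\cup\{\infty\})^\N,\qquad
Q:=K\setminus\NN=\bigcup_n\sset{f\in K}{f(n)=\infty}.
\]
The space $K$ is compact, and its subspace $Q$ is $\sigma$-compact.
For a set $B\sub\NN$, let $M_B$ be the set $B\cup Q$ with the \emph{Michael
topology}, generated by the topology inherited from $K$ and the singletons
$\{f\}$ for $f\in B$.

\begin{lem}\label{lem:pad}
Let $Y$ be an $S$-Menger space, $B\sub\NN$, and $\cU_1,\cU_2,\dotsc$ be open
covers of the space $Y\x M_B$. There are finite families $\cF_n\sub\cU_n$ and a
function $g\in\NN$ such that
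\[
\bigl\{\,n : (y,f)\in\textstyle\bigcup\cF_n\ \text{ or }\ f(n)\le g(n)\,\bigr\}\in S
\]
for all points $(y,f)\in Y\x M_B$.
\end{lem}

\begin{proof}
For each $n$, cover the space $Y\x K$ by its open subsets of two kinds:
\begin{enumerate}
\item those whose trace on $Y\x M_B$ is contained in a member of $\cU_n$;
\item the sets $Y\x\sset{f\in K}{f(n)=m}$, for $m\in\N$.
\end{enumerate}
The former cover $Y\x Q$, and the latter cover $Y\x\NN$.
By Fact~\ref{fct:sigma}, the space $Y\x K$ is $S$-Menger; select finite
subfamilies of these covers accordingly.
For each set of the first kind selected from the $n$-th cover, put in $\cF_n$ a
member of $\cU_n$ containing its trace. Let $g(n)$ bound the numbers $m$ of the
sets of the second kind selected from that cover.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:S}]
Let $X\in(\Men,\Lind)^\x$, and let $Y$ be an $S$-Menger space.
The space $Z:=X\x Y$ is Lindel\"of. Suppose that it is not $S$-Menger.
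Then this is witnessed by a sequence of countable open covers
$\sset{U^n_m}{m\in\N}$, for $n\in\N$. As in Hurewicz's classic
argument~\cite{Hur}, assign to each point $z\in Z$ the function
\[
f_z(n):=\min\sset{m}{z\in U^n_m}.
\]
Fix a dominating chain $\sset{d_\alpha}{\alpha<\omega_1}$.
For each $\alpha<\omega_1$, the selection $\sset{U^n_m}{m\le d_\alpha(n)}$, for
$n\in\N$, fails at some point $z_\alpha\in Z$; that is,
$f_{z_\alpha}\nleq_S d_\alpha$. Let $B:=\sset{f_{z_\alpha}}{\alpha<\omega_1}$.
For each function $g\in\NN$ and all but countably many $\alpha$, we have
$g\les d_\alpha$, and hence $f_{z_\alpha}\nleq_S g$.
Thus, the set $B$ is unbounded, in particular uncountable, and all sets
\[
B_g:=\sset{f\in B}{f\le_S g}
\]
are countable.

\emph{The space $Y\x M_B$ is Menger.}
Given open covers $\cU_1,\cU_2,\dotsc$ of this space, take families $\cF_n$ and
a function $g$ as in Lemma~\ref{lem:pad}.
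If a point $(y,f)\in Y\x B$ lies in no set $\bigcup\cF_n$, then $f\le_S g$.
Thus, the uncovered points lie in the subspace $Y\x(B_g\cup Q)$, which is Menger
by Fact~\ref{fct:sigma}. Finitely many further members of each cover $\cU_n$
suffice to cover them.

\emph{The space $Z\x M_B$ is not Lindel\"of.}
The open sets
\[
Z\x\{f\}\quad(f\in B),\qquad
U^n_m\x\sset{f\in M_B}{f(n)>m}\quad(n,m\in\N)
\]
cover this space, because every member of $Q$ takes the value $\infty$.
No set in the second list contains a point of the form $(z,f_z)$, since
$z\in U^n_m$ implies $f_z(n)\le m$.
Therefore, a subcover must include all of the uncountably many sets in the first
list.

As $Z\x M_B=X\x(Y\x M_B)$, this contradicts the choice of the space $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since Menger spaces are Lindel\"of, the class $(\Men,\Lind)^\x$ contains both
$\Lind^\x$ and $\Men^\x$. For the remaining inclusions, use Theorem~\ref{thm:S}
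with $S=\roth$ and with $S=\cFin$.
\end{proof}

\begin{rem}
The spaces $M_B$ are Hausdorff and zero-dimensional. Consequently, our proofs
remain valid if all spaces are required to be Hausdorff, regular, or Tychonoff.
\end{rem}

\section{Strict inclusions}\label{sec:strict}

Szewczak and Tsaban~\cite[Corollary~3.16]{ST} found a model of the Continuum
Hypothesis where both inclusions of Theorem~\ref{thm:main} are strict.
They used a theorem of Alster for the first inclusion, and a forcing argument of
Miller for the second. They asked whether the Continuum Hypothesis alone
suffices for the second~\cite[Problem~5.4(1)]{ST}. The answer is positive.

\begin{thm}\label{thm:strict}\mbox{}
\begin{enumerate}
\item If $\fd=\aleph_1$, then some productively Menger space is not productively
Lindel\"of.
\item If the Continuum Hypothesis holds, then some productively Hurewicz space
is not productively Menger.
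\end{enumerate}
\end{thm}

\subsection{Spaces defined by chains}

The examples are of the same type as those in~\cite{ST}.
The first two items below are variants of known results
(\cite[Section~6]{MTZ}, \cite[Theorem~3.2]{ST}), which descend from a
construction of Bartoszy\'nski and Shelah~\cite{BS}.
They, too, follow from Lemma~\ref{lem:pad}.

\begin{prop}\label{prp:chain}
Let $B=\sset{b_\alpha}{\alpha<\omega_1}$ be an unbounded chain.
\begin{enumerate}
\item If $B$ is dominating, then the space $M_B$ is productively Menger.
\item The space $M_B$ is productively Hurewicz.
\item If $A$ is a subspace of the Baire space $\NN$ and $B\sub A$, then the
space $A\x M_B$ is not Lindel\"of.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Y$ be a Menger space in~(1), and a Hurewicz space in~(2).
Let $\cU_1,\cU_2,\dotsc$ be open covers of $Y\x M_B$. Passing to common
refinements, we may assume that each cover refines the preceding one.
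Take families $\cF_n$ and a function $g$ as in Lemma~\ref{lem:pad}.
By Fact~\ref{fct:sigma}, each subspace
$Y\x(\sset{b_\beta}{\beta<\alpha}\cup Q)$, for $\alpha<\omega_1$, is Menger
(respectively, Hurewicz), and can be handled by an additional selection.
It thus suffices to treat, for a single $\alpha$, the points $(y,b_\beta)$ with
$\beta\ge\alpha$.

(1) Choose $\alpha$ with $g+1\les b_\alpha$. If $\beta\ge\alpha$, then
$b_\beta(n)>g(n)$ for almost all $n$. Hence, each point $(y,b_\beta)$ lies in
$\bigcup\cF_n$ for infinitely many $n$.

(2) Choose $\alpha$ such that the set $I:=\sset{n}{b_\alpha(n)>g(n)}$ is
infinite. If $\beta\ge\alpha$, then $b_\beta(n)>g(n)$ for almost all $n\in I$.
Hence, each point $(y,b_\beta)$ lies in $\bigcup\cF_n$ for almost all $n\in I$.
For each $n\notin I$, let $n'$ be the next element of $I$, and replace $\cF_n$
by a finite subfamily of $\cU_n$ that covers $\bigcup\cF_{n'}$.
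Now each of these points lies in $\bigcup\cF_n$ for almost all $n$.

(3) The diagonal of $K\x K$ meets $A\x M_B$ in the set $\sset{(b,b)}{b\in B}$.
This set is uncountable, closed, and discrete in $A\x M_B$.
\end{proof}

\subsection{Chains in Menger spaces}

A recursive construction takes the place of Miller's forcing
argument~\cite[Lemma~3.15]{ST}.

\begin{lem}\label{lem:CH}
If the Continuum Hypothesis holds, then some Menger subspace $A$ of $\NN$
contains an unbounded chain.
\end{lem}

\begin{proof}
Using the indices $0<\alpha<\omega_1$, list all functions $g_\alpha\in\NN$, and
all sequences $(\cU^\alpha_n)_{n\in\N}$ of subfamilies of a fixed countable base
of $\NN$. For a finite sequence $s$ of natural numbers, let $s*f$ be the
function $f$ with its initial values overwritten by $s$.

Choose $b_0$ arbitrarily. At step $\alpha>0$, let $A_\alpha$ be the countable
set of all finite modifications of the functions $b_\beta$, for $\beta<\alpha$.
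If every family $\cU^\alpha_n$ covers $A_\alpha$, pick one member of each so
that the union $O_\alpha$ of the picked sets contains $A_\alpha$.
Otherwise, let $O_\alpha:=\NN$. We find a function $b_\alpha$ such that:
\begin{enumerate}
\item[(a)] $a\les b_\alpha$ for all $a\in A_\alpha$, and
$b_\alpha\nleq^* g_\alpha$;
\item[(b)] all finite modifications of $b_\alpha$ belong to $O_\gamma$, for
$0<\gamma\le\alpha$.
\end{enumerate}

For $0<\gamma\le\alpha$ we have $A_\alpha\sub O_\gamma$, by the choice of
$O_\gamma$ and by~(b) at the earlier steps.
Thus, the countably many open sets $\sset{f\in\NN}{s*f\in O_\gamma}$, for finite
sequences $s$ and $0<\gamma\le\alpha$, all contain $A_\alpha$.
List them as $G_1,G_2,\dotsc$, and write $A_\alpha=\{a_1,a_2,\dotsc\}$.
By~(a) at the earlier steps, the pointwise maximum
$h_k:=\max\{a_1,\dotsc,a_k\}$ is a finite modification of one of the functions
$a_1,\dotsc,a_k$, and so belongs to $A_\alpha$.

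Starting with the empty sequence $s_0$, define finite sequences $s_k$ as
follows. Extend $s_{k-1}$ to a sequence $t$ by one term, larger than the values
of $g_\alpha$ and $h_k$ at that position. Since $t*h_k\in A_\alpha\sub G_k$, the
function $t*h_k$ has an initial segment $s_k$, extending $t$, all of whose
extensions in $\NN$ belong to $G_k$.
Let $b_\alpha:=\bigcup_k s_k$. This function is at least $a_k$ at all positions
beyond the length of $s_{k-1}$, exceeds $g_\alpha$ infinitely often, and belongs
to every set $G_k$. This gives (a) and~(b).

By~(a), the set $A:=\bigcup_\alpha A_\alpha$ contains the unbounded chain
$\sset{b_\alpha}{\alpha<\omega_1}$, and we have seen that $A\sub O_\gamma$ for
all $\gamma$. Every sequence of covers of $A$ by basic open sets is listed as
$(\cU^\gamma_n)_{n\in\N}$ for some $\gamma$, and then the sets picked at step
$\gamma$ cover $A$. Thus, the space $A$ is Menger.
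\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
(1) Use Proposition~\ref{prp:chain}(1,3), with a dominating chain $B$ and
$A=\NN$.

(2) Use Proposition~\ref{prp:chain}(2,3), with the chain and the space $A$ of
Lemma~\ref{lem:CH}.
\end{proof}

\section{Comments and an open problem}

Repov\v{s} and Zdomskyy~\cite[Theorem~1.2]{RZ} showed that, in a forcing
extension satisfying the Continuum Hypothesis, the second inclusion of
Theorem~\ref{thm:main} is strict even among subspaces of the Cantor space.
They left open whether this follows from the Continuum Hypothesis.
Lemma~\ref{lem:CH}, together with a coding similar to theirs, shows that it does.

\begin{prop}
If the Continuum Hypothesis holds, then the Cantor space has a productively
Hurewicz subspace and a Menger subspace whose product is not Menger.
\end{prop}

\begin{proof}
It suffices to work in the space $K$, which embeds in the Cantor space.
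Take the space $A$ and the chain $\sset{b_\alpha}{\alpha<\omega_1}$ of
Lemma~\ref{lem:CH}. Let $E=\sset{e_\alpha}{\alpha<\omega_1}\sub\{0,1\}^\N$ be a
copy of the Baire space, which is not Menger.
Define $c_\alpha:=2b_\alpha+e_\alpha$ and $C:=\sset{c_\alpha}{\alpha<\omega_1}$.
Since $c_\beta\ge b_\beta$ for all $\beta$, the proof of
Proposition~\ref{prp:chain}(2), with $\alpha$ and $I$ still chosen from the
given chain, shows that the space $M_C$ is productively Hurewicz.
So is its continuous image, the subspace $X:=C\cup Q$ of $K$.

The set $\sset{(a,x)\in A\x X}{2a(n)\le x(n)\le 2a(n)+1\text{ for all }n}$ is
closed in $A\x X$, and consists of the pairs $(b_\alpha,c_\alpha)$.
The continuous map $(a,x)\mapsto x-2a$ sends it onto $E$.
As the Menger property passes to closed subspaces and continuous images, the
space $A\x X$ is not Menger.
\end{proof}

The proof of Lemma~\ref{lem:CH} lists all sequences of basic open covers in
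order type $\omega_1$. We do not know whether the hypothesis of
Theorem~\ref{thm:strict}(2) can be weakened to that of Theorem~\ref{thm:main}.

\begin{prob}
Does $\fd=\aleph_1$ imply that $\Men^\x\neq\Hur^\x$?
\end{prob}

\end{document}
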